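# Exact spatial growth for stochastic heat equations driven by multiplicative Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the height of the spatial peaks of the classical and fractional stochastic heat equations in every dimension, for a class of multiplicative Lévy white noises of finite variation. The solution has a regularly varying tail, its maxima obey an integral test and a Fréchet limit law, and the sub-polynomial correction to their growth has an explicit constant. This closes the gap between the upper and lower bounds of Chong and Kevei for Pareto noise. The proofs compare the solution with the largest contribution of a single Poisson atom, and analyze the resulting asymptotic fixed point equation.

## 1 Introduction

Heat equations with space-time white noise have been studied through their random field solutions since Walsh [Wa]. For multiplicative Lévy noise, solutions were constructed in [Sa, BL, BCL], and their moments were estimated in [CK19, BCL, SW25]. This paper concerns the equation
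$$
\frac{\partial X}{\partial t}(t,x)=\mathcal L X(t,x)+X(t,x)\dot\Lambda(t,x),\qquad X(0,x)=1,\qquad x\in\mathbb R^d. \tag{1.1}
$$
Here $\mathcal L$ is a positive multiple of $-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2]$. The noise is $\Lambda(dt\,dx)=\int z\,\mu(dt\,dx\,dz)$, where $\mu$ is a Poisson random measure on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $\nu=dt\otimes dx\otimes\lambda(dz)$. If $p_t$ denotes the heat kernel of $\mathcal L$, the mild form of (1.1) is
$$
X(t,x)=1+\int_{(0,t)\times\mathbb R^d}p_{t-s}(x-y)X(s,y)\,\Lambda(ds\,dy). \tag{1.2}
$$

We ask how high $X(t,\cdot)$ rises in a large ball when $t>0$ is fixed. For additive noise, Chong and Kevei [CK22] ($\alpha=2$) and Shiozawa and Wang [SW24] ($\alpha<2$) answered this with integral tests. To describe the multiplicative case, we assume in this section that
$$
\lambda((0,1])=0,\qquad \lambda((z,\infty))=z^{-\beta},\quad z>1, \tag{1.3}
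$$
where $\beta>0$, $\beta\neq 1+\alpha/d$, and $\beta>d/(d+\alpha)$ if $\alpha<2$. Put
$$
\theta=1-\frac{d(\beta-1)}{\alpha},\qquad \log_2=\log\log,\qquad \log_3=\log\log\log .
$$

For $\alpha=2$, the problem was studied in [CK23, Theorems A–C]. When $\beta>2/d$, the supremum over balls satisfies the additive integral test. For that supremum with $\beta<2/d$, and for the maximum over the lattice, the relevant functions are
$$
r^{d/\beta}e^{L(\log r)^{1/(1+\theta)}}\quad(\beta<1+2/d),\qquad r^{d^2/(d+2)}e^{L\log r\,\log_3r/\log_2r}\quad(\beta>1+2/d).
$$
It is shown there that the peaks exceed these functions infinitely often for small $L$, and stay below them for large $L$. To our knowledge, the threshold value of $L$, an integral test and a limit law have remained unknown. We obtain all three.

**Theorem 1.1.** *Assume (1.3), fix $t>0$, and let $\kappa=\beta\wedge(1+\alpha/d)$. Set*
$$
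M(r)=\max_{x\in\mathbb Z^d,\,|x|\le r}X(t,x),\qquad G(r)=P(X(t,0)>r).
$$

(1) *The function $G$ is regularly varying with index $-\kappa$, and the following hold.*

- (i) *For any nondecreasing $f:(0,\infty)\to(0,\infty)$, almost surely $\limsup_{r\to\infty}M(r)/f(r)$ equals $0$ if $\int_1^\infty r^{d-1}G(f(r))\,dr$ is finite, and equals $\infty$ otherwise.*
- (ii) *Let $v_d$ be the volume of the unit ball. If $v_dr^dG(b_r)\to1$, then $P(M(r)\le yb_r)\to\exp(-y^{-\kappa})$ for all $y>0$.*

(2) *The following limits hold almost surely.*

- (i) *If $\beta<1+\alpha/d$, then*
$$
\lim_{r\to\infty}\frac{\log M(r)-\frac d\beta\log r}{(\log r)^{1/(1+\theta)}}=\frac{1+\theta}{\beta}\Big(\frac t\theta\Big)^{\theta/(1+\theta)}\Big(d\,\Gamma(\theta)\int_{\mathbb R^d}p_1(y)^\beta dy\Big)^{1/(1+\theta)}.
$$
- (ii) *If $\beta>1+\alpha/d$, then*
$$
\lim_{r\to\infty}\frac{\log M(r)-\frac{d^2}{d+\alpha}\log r}{\log r\,\log_3r/\log_2r}=\frac{\alpha d^2}{(d+\alpha)^2}.
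$$

(3) *If $\beta<\alpha/d$, then (1) and (2)(i) also hold with $M(r)=\sup_{|x|\le r}X(t,x)$ and $G(r)=P(\sup_{x\in[0,1]^d}X(t,x)>r)$.*

The constant in (2)(ii) depends neither on $t$ nor on the noise. Theorem 5.1 below shows that it is the same for Poisson noise and gamma noise. The case $\alpha<2$, mentioned in [SW24] as a direction for further work, appears to be new even without the constants.

**Example 1.2.** Let $d=1$ and $\mathcal L=\frac12\Delta$. If $\beta=1$, then almost surely
$$
\log\sup_{|x|\le r}X(t,x)=\log r+(2\sqrt t+o(1))\sqrt{\log r}.
$$
If $\beta>3$, then almost surely
$$
\log\max_{x\in\mathbb Z,\,|x|\le r}X(t,x)=\frac13\log r+\Big(\frac29+o(1)\Big)\frac{\log r\,\log_3r}{\log_2r}.
$$

**Remark 1.3.** Our starting point is the method of [CK22, SW24]. One reads the tail from the largest contribution of a single Poisson atom, computes the intensity of such atoms from the heat kernel, and applies the Borel–Cantelli lemmas. That multiplicative peaks come from chains of nearby atoms was found in [CK23]. Renewal-type moment bounds appear in [CK19, BCL]. The additional steps are these.

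- (i) An atom's contribution contains the solution at an earlier time. The single-atom principle therefore gives a fixed point relation for the tail rather than a formula (Proposition 3.5).
- (ii) To prove this relation, we show that the tail at any earlier time is negligible. This needs bounds sharp enough to distinguish nearby times (Proposition 3.2).
- (iii) For light-tailed noise, regular variation is not inherited from $\lambda$. It is produced by the ratio of the last two time gaps in the chain (Theorem 3.6).
- (iv) A Rosenthal-type inequality with leading constant close to one excludes clusters of peaks (Lemma 4.1).

We do not treat stable noise, noise of infinite variation, the value $\beta=1+\alpha/d$, or the continuum supremum for $\beta\ge\alpha/d$. The slowly varying factor of $G$ is determined to the precision of Proposition 3.2, and not in closed form.

Section 2 contains the general assumptions and the moment bounds. Section 3 treats the tail at one site and on one cube, and Section 4 extends this to large sets. The general limit theorem is proved in Section 5. Two auxiliary inequalities are in the Appendix.

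We write $f\sim g$ if $f/g\to1$. A time horizon $T>t$ is fixed, and the positive constants $c,C$ may depend on it.

## 2 Moments of the mild solution

Let $g=p_1$. This function is positive, radial and nonincreasing in $|y|$, and
$$
p_s(y)=s^{-d/\alpha}g(s^{-1/\alpha}y),\qquad g(y)\le C(1+|y|)^{-b}. \tag{2.1}
$$
Here $b=d+\alpha$ if $\alpha<2$ (see [BG]), and $b$ is arbitrary if $\alpha=2$. Put
$$
q_*=1+\alpha/d,\qquad m_q=\int z^q\lambda(dz),\qquad \overline\lambda(r)=\lambda((r,\infty)).
$$
From now on we assume one of the following two conditions.

- **(H)** $\overline\lambda(r)\sim Ar^{-\beta}$ for some $A>0$ and $\beta\in(0,q_*)$. We set $\kappa=\beta$.
- **(L)** $0<m_{q_*}<\infty$. We set $\kappa=q_*$.

We also assume:

- **(A)** There is $a\in(0,1\wedge\kappa)$ with $m_a<\infty$, and $a>d/(d+\alpha)$ if $\alpha<2$.

Thus we may fix $b$ with $ab>d$.

Let $(\tau_i,y_i,z_i)$ be the atoms of $\mu$. The solution $X$ is the increasing limit of the Picard iterates of (1.2) started from $1$. Equivalently,
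$$
X(t,x)=1+\sum_{n\ge1}\ \sum_{\tau_{i_1}<\dots<\tau_{i_n}<t}\ \prod_{l=1}^n z_{i_l}\,p_{\tau_{i_{l+1}}-\tau_{i_l}}(y_{i_{l+1}}-y_{i_l}), \tag{2.2}
$$
with $(\tau_{i_{n+1}},y_{i_{n+1}})=(t,x)$. The field is predictable, stationary in $x$ and lower semicontinuous in $x$. Let $U_t$ have the law of $X(t,0)$. Deleting the earliest atoms in (2.2) shows that $U_t$ is stochastically increasing in $t$.

Let $I=[-1/2,1/2)^d$. We treat two cases together.

- **(Z)** $Y_t(x)=X(t,x)$ and $k_s=p_s$.
- **(R)** (H) holds with $\beta<\alpha/d$, $Y_t(x)=\sup_{x+I}X(t,\cdot)$, and $k_s(y)=\sup_{x\in I}p_s(x-y)$.

Write $G(r)=P(Y_t(0)>r)$. The largest contribution of a single atom is
$$
\overline Y_t=\sup_{i:\,\tau_i<t}z_ik_{t-\tau_i}(y_i)X(\tau_i,y_i).
$$
Since $a<1$, (1.2) gives
$$
\overline Y_t\le Y_t(0),\qquad Y_t(x)^a\le1+\sum_{\tau_i<t}\big(z_ik_{t-\tau_i}(y_i-x)X(\tau_i,y_i)\big)^a. \tag{2.3}
$$

Let $\Pi^k(ds\,dw)$ be the image of $\nu$ under $(s,y,z)\mapsto(s,zk_s(y))$, and set
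$$
\overline\eta^k_s(w)=\Pi^k((0,s]\times(w,\infty)),\qquad K^k_q(s)=m_q\int k_s(y)^q\,dy .
$$
We drop the superscript when $k=p$. Then $\overline\eta_t$ is the tail of the Lévy measure used in [SW24].

For $q\in[a,\kappa)$, (2.1) gives
$$
K_q(s)=m_qc_qs^{\theta_q-1},\qquad c_q=\int g^q,\qquad \theta_q=\frac d\alpha(q_*-q).
$$
Note that $\theta_a>1$. In case (R), $K_q^k(s)\le Cm_qs^{-dq/\alpha}$ on $(0,T]$, which is integrable. Define
$$
\gamma(q)=\big(m_qc_q\Gamma(\theta_q)\big)^{1/\theta_q},\quad\text{so that}\quad \widehat K_q(v):=\int_0^\infty e^{-vs}K_q(s)\,ds=\Big(\frac{\gamma(q)}v\Big)^{\theta_q}.
$$

Throughout, $\epsilon=\kappa-q$. Under (H) we have $m_q\sim A\beta/\epsilon$ as $q\uparrow\kappa$. Hence, with $B=A\beta c_\beta\Gamma(\theta_\beta)$,
$$
\gamma(q)\sim(B/\epsilon)^{1/\theta_\beta}\ \text{ under (H)},\qquad \log\gamma(q)\sim\frac{\alpha}{d\epsilon}\log\frac1\epsilon\ \text{ under (L)}. \tag{2.4}
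$$
In both cases, for every $N\ge0$,
$$
\theta_q^N\gamma(q)\to\infty,\qquad \log(1/\epsilon)=o(\gamma(q)),\qquad \int_0^TK_q^k(s)\,ds\le C/\epsilon. \tag{2.5}
$$

**Lemma 2.1.** *For $q\in[a,\kappa)$, $\sup_{t\le T}E[Y_t(0)^q]<\infty$. Moreover, as $q\uparrow\kappa$, uniformly in $t\le T$,*
$$
E[Y_t(0)^q]\le\exp\big((t+o(1))\gamma(q)\big).
$$

*Proof.* (1) Consider case (Z). Let $F_n(t)$ be the $q$th moment of the $n$th Picard iterate. Apply Lemma 6.1 with $\varphi(x)=x^{q/a}$ and $Q=\kappa/a$ to the analogue of (2.3) for the iterates, and bound the compensator by Jensen's inequality. For $\varepsilon\in(0,1]$ this gives, on $[0,T]$,
$$
F_{n+1}\le(1+\varepsilon)K_q*F_n+C\varepsilon^{-N}(1+K_a*F_n),
$$
with $C\ge1$ and $N$ independent of $q$. Suppose that
$$
\varrho:=(1+\varepsilon)\widehat K_q(v)+C\varepsilon^{-N}\widehat K_a(v)<1 .
$$
Then induction gives $F_n(t)\le C\varepsilon^{-N}(1-\varrho)^{-1}e^{vt}$. Taking $v$ large proves finiteness. This step uses only the integrability of $K_a$ and $K_q$ on $(0,T)$.

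Now fix $\delta>0$ and take $v=(1+\delta)\gamma(q)$. Then $\widehat K_q(v)=(1+\delta)^{-\theta_q}\le1-3\varepsilon$ with $\varepsilon=c_\delta\theta_q$ for a suitable $c_\delta>0$. By (2.5), $C\varepsilon^{-N}\widehat K_a(v)\le\varepsilon$ for $q$ near $\kappa$. Hence $\varrho\le1-\varepsilon$, and
$$
E[U_t^q]\le C_\delta\theta_q^{-N-1}e^{(1+\delta)t\gamma(q)} .
$$
Since $\delta$ is arbitrary, (2.5) gives the assertion.

(2) In case (R), Lemma 6.1 with $\varepsilon=1$ and (2.3) give $E[Y_t(0)^q]\le C(1+m_q)E[U_t^q]$. We conclude by (1) and (2.5). ∎

## 3 Tail asymptotics

In this section we first determine $G$ on a logarithmic scale. We then use this estimate to prove the single-atom principle and regular variation.

### 3.1 Logarithmic asymptotics

**Lemma 3.1.** *For any nondecreasing $h\ge0$ and any $w_0>0$,*
$$
E[h(\overline Y_t)]\ge\int_{(0,t)\times(w_0,\infty)}e^{-\overline\eta^k_s(w_0)}E[h(wU_{t-s})]\,\Pi^k(ds\,dw).
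$$

*Proof.* The number of atoms with $\tau_i<t$ and $z_ik_{t-\tau_i}(y_i)>w_0$ has mean $\overline\eta_t^k(w_0)\le w_0^{-a}\int_0^tK_a^k<\infty$. Bound $\overline Y_t$ from below by the contribution of the latest such atom, and apply the Mecke formula [LP, Theorem 4.1]. The absence of such atoms after time $t-s$ has probability $e^{-\overline\eta^k_s(w_0)}$, and is independent of $X(t-s,y)$. ∎

For $s>0$, define
$$
H_s(r)=\min_{a\le q<\kappa}r^{-q}e^{s\gamma(q)} .
$$
Since $\gamma$ is continuous and $\gamma(q)\to\infty$ as $q\uparrow\kappa$, the minimum is attained. The minimizers tend to $\kappa$ as $r\to\infty$, and $r^\kappa H_s(r)\to\infty$.

**Proposition 3.2.** *If $0<s<t<s'$, then for all large $r$,*
$$
H_s(r)\le P(U_t>r)\le G(r)\le H_{s'}(r).
$$

*Proof.* The upper bound follows from Markov's inequality and Lemma 2.1, with $q$ a minimizer for $H_{s'}(r)$. For the lower bound we use Cramér's change of measure. Fix $s<t_1<t_2<t$.

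(1) For each $\delta>0$, we have $\overline\eta_\delta(w)\ge cw^{-\kappa}$ for $w\ge1$. Under (H), restrict $(s,y)$ to a set on which $p_s(y)$ is bounded below. Under (L), restrict to $z\ge z_0$, $s\le cw^{-\alpha/d}$ and $|y|\le s^{1/\alpha}$, where $\overline\lambda(z_0)>0$.

Lemma 3.1, with $w_0=1$ and time gaps at most $t-t_2$, therefore gives
$$
P(U_t>r)\ge cE[h(U_{t_2})],\qquad h(x)=1\wedge(x/r)^\kappa .
$$
Since $\theta_a>1$, we have $\overline\eta_u(1)\le Cu$ for $u\le T$. Applying Lemma 3.1 another $n$ times, we obtain for every $n$
$$
P(U_t>r)\ge c\int \mathbf 1\Big\{\sum_{i=1}^n s_i<t_2,\ \min_iw_i>1\Big\}h(w_1\cdots w_n)\prod_{i=1}^n\Pi(ds_i\,dw_i), \tag{3.1}
$$
where $c$ is independent of $n$ and $r$.

(2) Write $\gamma=\gamma(q)$. Let $(S,e^W)$ have the probability law $e^{-\gamma u}w^q\,\Pi(du\,dw)$. Then $S$ has the gamma law with shape $\theta_q$ and rate $\gamma$, and
$$
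W=\log Z-\tfrac d\alpha\log S+\log g(\Xi).
$$
Here $Z,S,\Xi$ are independent, $Z$ has law $z^q\lambda(dz)/m_q$, and $\Xi$ has density $g^q/c_q$.

Let $q\uparrow\kappa$. We have $E[(\log g(\Xi))^2]\le C$ and
$$
E[(\log Z)^2]\le C\big(1+\epsilon^{-2}m_{\kappa-\epsilon/2}/m_q\big)\le C\epsilon^{-2},\qquad E[\log Z]\ge-C.
$$
The gamma law satisfies
$$
\operatorname{Var}(\log S)\le C\theta_q^{-2},\qquad \log(\gamma/\theta_q)\le-E[\log S]\le\log\gamma+C/\theta_q .
$$
Since $\theta_q\ge c\epsilon$, it follows that for $q$ near $\kappa$,
$$
\operatorname{Var}W\le C_1^2/(4\epsilon^2),\qquad 1\le E[W]\le C(\epsilon^{-1}+\log\gamma).
$$
We also have $P(W\le0)\le\widehat K_a(\gamma)=C\gamma^{-\theta_a}$.

(3) Put $\overline n=t_1\gamma/\theta_q$, $n=\lfloor\overline n\rfloor$ and
$$
L(q)=\overline n\,E[W]+C_1\sqrt{\overline n}/\epsilon .
$$
This function is continuous and tends to infinity. Hence every large $r$ equals $e^{L(q)}$ for some $q=q(r)$, and $q(r)\to\kappa$.

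Take $n$ independent copies of $(S,W)$, with sums $S_{(n)}$ and $W_{(n)}$. We use three facts.

- $S_{(n)}\to t_1$ in probability, since its mean tends to $t_1$ and its variance is at most $t_1/\gamma$.
- All the copies of $W$ are positive with probability tending to one, since $n\gamma^{-\theta_a}\to0$ by (2.5).
- By Chebyshev's inequality, with probability at least $3/4$,
$$
0\le\epsilon\,(\log r-W_{(n)})\le\epsilon E[W]+2C_1\sqrt{\overline n}=o(\gamma).
$$

On the last event, the integrand of (3.1) with respect to the tilted law is
$$
e^{\gamma S_{(n)}-qW_{(n)}}h(e^{W_{(n)}})=r^{-q}\exp\big(\gamma S_{(n)}-\epsilon(\log r-W_{(n)})\big).
$$
Thus $P(U_t>r)\ge r^{-q}e^{(t_1-o(1))\gamma}\ge H_s(r)$ for large $r$. ∎

**Corollary 3.3.** *As $r\to\infty$, $\log(r^\kappa G(r))\sim\Phi(r)$, where*
$$
\Phi(r)=\begin{cases}(1+\theta_\beta)(t/\theta_\beta)^{\theta_\beta/(1+\theta_\beta)}(B\log r)^{1/(1+\theta_\beta)}&\text{under (H)},\\[1mm] \dfrac\alpha d\,\dfrac{\log r\,\log_3r}{\log_2r}&\text{under (L)}.\end{cases}
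$$

*Proof.* With $L=\log r$, we have $\log(r^\kappa H_s(r))=\min_\epsilon\{\epsilon L+s\gamma(\kappa-\epsilon)\}$. Under (H), insert (2.4), minimize, and let $s\to t$.

Under (L), put $\epsilon=u(\alpha/d)\log\log L/\log L$ with $u>0$ fixed. By (2.4), $\gamma(\kappa-\epsilon)=L^{1/u+o(1)}$. If $u>1$, this is $o(\epsilon L)$. If $u<1$, then $s\gamma$ exceeds $L$ at this and at every smaller value of $\epsilon$. The minimum is therefore asymptotic to $(\alpha/d)L\log\log L/\log L$. ∎

### 3.2 Reduction to a single atom

Fix $a'>\kappa$. Under (H) we require $a'<q_*$, and in case (R) we require $a'<\alpha/d$. Set $Q=a'/a$ and
$$
\varphi(x)=x^Q(1+x)^{1-Q},\qquad \psi(x)=\varphi(x^a),\qquad \Psi_t(r)=E[\psi(U_t/r)].
$$
We have $\varphi''(x)=Q(Q-1)x^{Q-2}(1+x)^{-Q-1}>0$, and $\varphi'(x)/x^{Q-1}=(Q+x)(1+x)^{-Q}$ decreases. So $\varphi$ satisfies the assumptions of Lemma 6.1. Moreover,
$$
\psi(x)\le x^q\quad(a\le q\le a'),\qquad \psi(wx)\le(w^a\vee w^{a'})\psi(x),\qquad \Psi_t(r)\ge cP(U_t>r). \tag{3.2}
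$$
For a nonnegative function $h_t(r)$, define
$$
(\mathcal K^kh)_t(r)=\int_{(0,t)\times(0,\infty)}h_{t-s}(r/w)\,\Pi^k(ds\,dw),\qquad J^k=\mathcal K^k\Psi .
$$
We write $\mathcal K$ and $J$ when $k=p$, and $\mathcal K^2=\mathcal K\mathcal K$. In the rest of this section, asymptotic relations refer to $r\to\infty$. They are *locally uniform* if they hold uniformly in $t\in[t_0,T]$ for each $t_0>0$.

**Lemma 3.4.** *Let $\delta>0$ and $h\in L^1(0,T)$. Each of the following is $o(\Psi_t(r))$, locally uniformly:*

- (i) *$r^{-\kappa}$;*
- (ii) *$\int_0^th(s)\Psi_{t-s}(r)\,ds$;*
- (iii) *the part of $(\mathcal K^k\Psi)_t(r)$ with $s\ge\delta$, and the part of $(\mathcal K^2\Psi)_t(r)$ with $s_1+s_2\ge\delta$.*

*Proof.* Assertion (i) follows from Proposition 3.2 and the monotonicity of $\Psi_t$ in $t$.

Let $t\ge\delta$. By (3.2) and (2.5), both $\Psi_{t-\delta}(r)$ and the quantities in (iii) are at most $C\epsilon^{-2}r^{-q}E[U_{t-\delta}^q]$. Choose a multiple $t'$ of $\delta/4$ in $[t-3\delta/4,t-\delta/2)$, and let $q$ be a minimizer for $H_{t'}(r)$. By Lemma 2.1 and (2.5), our bound is $o(H_{t'}(r))$. By Proposition 3.2,
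$$
H_{t'}(r)\le C\Psi_{t'+\delta/4}(r)\le C\Psi_t(r).
$$
Only finitely many values of $t'$ occur, so the estimate is uniform. This proves (iii).

The integral in (ii) is at most $\Psi_t(r)\int_0^\delta|h|+\Psi_{t-\delta}(r)\|h\|_1$ in absolute value. Let $r\to\infty$ and then $\delta\to0$. ∎

**Proposition 3.5.** *We have $J_t(r)\le C\Psi_t(r)$ for all $t\le T$ and $r>0$. Locally uniformly,*
$$
E[\psi(\overline Y_t/r)]\sim E[\psi(Y_t(0)/r)]\sim J_t^k(r). \tag{3.3}
$$
*Furthermore, with $\chi=(a'-\kappa)/(Q-1)$, uniformly over nonempty $D\subset\mathbb Z^d$ with $|D|\le r^\chi$,*
$$
E\Big[\varphi\Big(r^{-a}\sum_{x\in D}Y_t(x)^a\Big)\Big]\le(1+o(1))|D|\,J_t^k(r). \tag{3.4}
$$

*Proof.* (1) Let $w_0\ge1$. Use Lemma 3.1 for $w>w_0$ and (3.2) for $w\le w_0$. This gives
$$
J_t^k(r)\le e^{\overline\eta_T^k(w_0)}E[\psi(\overline Y_t/r)]+w_0^{a'-a}\int_0^tK_a^k(s)\Psi_{t-s}(r)\,ds. \tag{3.5}
$$
Taking $k=p$ and $w_0=1$ proves $J\le C\Psi$.

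(2) Sum (2.3) over $x\in D$, and apply Lemma 6.1 to
$$
\xi(s,y,z)=(zX(s,y)/r)^a\sum_{x\in D}k_{t-s}(y-x)^a .
$$
The law of $X(s,y)$ does not depend on $y$. Hence Lemma 6.2 gives
$$
E\int\varphi(\xi)\,d\nu\le|D|\widetilde J_t(r),\qquad \widetilde J_t(r):=\int_{s<t}(1+\omega(s))\Psi_{t-s}(r/w)\,\Pi^k(ds\,dw),
$$
where $\omega$ is bounded and $\omega(0+)=0$. The compensator is
$$
\int\xi\,d\nu=m_a\int_0^t\!\int k_s(y)^a\,r^{-a}\sum_{x\in D}X(t-s,x+y)^a\,dy\,ds .
$$
Put $F(s)=E[\varphi(r^{-a}\sum_{x\in D}X(s,x)^a)]$. By Jensen's inequality and stationarity, $E[\varphi(\int\xi\,d\nu)]\le C(K_a^k*F)(t)$. The left side of (3.4) is therefore at most
$$
(1+\varepsilon)|D|\widetilde J_t(r)+C_\varepsilon\varphi(|D|r^{-a})+C_\varepsilon(K_a^k*F)(t). \tag{3.6}
$$

(3) In case (Z), the left side of (3.4) is $F(t)$ itself. The function $F$ is bounded on $[0,T]$ because $\varphi(x)\le x$. Also $K_a$ is bounded, $\widetilde J\le C\Psi$, and $\Psi_t$ increases with $t$. Gronwall's lemma yields
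$$
F(s)\le C|D|\Psi_s(r)+C\varphi(|D|r^{-a}),\qquad s\le T,
$$
with $C$ independent of $D$ and $r$. If $|D|\le r^\chi$, then $\varphi(|D|r^{-a})\le|D|^Qr^{-a'}\le|D|r^{-\kappa}$.

Return to (3.6), in either case. By Lemma 3.4(i) and (ii), its last two terms are $o(|D|\Psi_t(r))$. By Lemma 3.4(iii), $\widetilde J_t=(1+o(1))J_t^k+o(\Psi_t)$. Letting $\varepsilon\to0$, we bound the left side of (3.4) by
$$
|D|\big((1+o(1))J_t^k(r)+o(\Psi_t(r))\big).
$$
Take $D=\{0\}$ and recall that $\Psi_t(r)\le E[\psi(Y_t(0)/r)]$. This shows $\Psi_t=O(J_t^k)$, and (3.4) follows.

Finally, the last term of (3.5) is $o(J_t^k)$, and $\overline\eta^k_T(w_0)\to0$ as $w_0\to\infty$. Together with (2.3) and (3.4) for $D=\{0\}$, this proves (3.3). ∎

### 3.3 Regular variation

**Theorem 3.6.** *For each $t>0$, $G$ is regularly varying with index $-\kappa$. Moreover, for some $c>0$,*
$$
G(r)\sim P(\overline Y_t>r)\sim cJ_t^k(r).
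$$

*Proof.* We show in (1)–(4) that $J_t^k$ is regularly varying, and pass to the tails in (5).

(1) Assume (H). The function
$$
h_r(z)=\int_0^t\!\int\Psi_{t-s}\big(r/(zk_s(y))\big)\,dy\,ds
$$
is nondecreasing, and $h_r(z)\le(z^a\vee z^{a'})h_r(1)$. By the choice of $a'$, the function $s\mapsto\int(k_s^a+k_s^{a'})\,dy$ is integrable on $(0,T)$. So (3.2) and Lemma 3.4(ii) give $h_r(1)=o(\Psi_t(r))=o(J_t^k(r))$.

For fixed $u>0$,
$$
J_t^k(ur)=\int h_r(z/u)\,\lambda(dz)=\int_0^\infty\overline\lambda(uz)\,dh_r(z).
$$
The part of the last integral over $(0,z_0]$ equals $\int h_r((z/u)\wedge z_0)\,\lambda(dz)$. This is at most $C_{u,z_0}m_ah_r(1)$, and so is negligible. On $(z_0,\infty)$, the ratio $\overline\lambda(uz)/\overline\lambda(z)$ is uniformly close to $u^{-\beta}$ when $z_0$ is large. Hence $J_t^k(ur)\sim u^{-\beta}J_t^k(r)$.

(2) Assume (L), so that $k=p$. We first show that, locally uniformly,
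$$
\Psi\sim J\sim\mathcal KJ\sim\mathcal K^2J. \tag{3.7}
$$
Suppose that $0\le h,h'\le C\Psi$ and that $h-h'=o(\Psi)$ locally uniformly. We claim that $\mathcal Kh-\mathcal Kh'=o(\Psi)$ locally uniformly. Split the integral into three regions.

- The region $s\ge t_0/2$ is negligible by Lemma 3.4(iii).
- By scaling, $\overline\eta_T(w)\le Cm_{q_*}w^{-q_*}$. Since $\Psi_T(r/w)\le C(w/r)^a$, the region $r/w\le r_0$ contributes $O(r^{-q_*})=o(\Psi_t(r))$.
- On the remaining region, $|h-h'|\le\varepsilon\Psi$ if $r_0$ is large, and $\mathcal K\Psi\le C\Psi$.

This proves the claim. Applying it twice to $\Psi\sim J$ gives (3.7).

For $u\ge1$, substitute $(s,y)\mapsto(u^{-\alpha/d}s,u^{-1/d}y)$ in the integral $J_t(ur)$. Since $\Psi$ increases with time, we get $J_t(ur)\ge u^{-q_*}J_t(r)$. By (3.2), we also have $J_t(ur)\le u^{-a}J_t(r)$. Thus $j_t(L):=e^{q_*L}J_t(e^L)$ is nondecreasing in $L$, and
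$$
j_t(L+v)\le(1+e^{(q_*-a)v})j_t(L)\quad(v\in\mathbb R),\qquad j_t(L)\le Ce^{(q_*-a)L}. \tag{3.8}
$$
It remains to prove that $j_t(L+h)\sim j_t(L)$ as $L\to\infty$, for each $h>0$.

(3) Put $\ell(s)=(d/\alpha)\log(1/s)$. Let $\varpi$ be the image of $(zg(y))^{q_*}\,dy\,\lambda(dz)$ under $(y,z)\mapsto\log(zg(y))$. It is a finite measure, and $\int e^{-(q_*-a)\zeta}\varpi(d\zeta)=m_ac_a$. Define $j^{(1)}$ and $j^{(2)}$ from $\mathcal KJ$ and $\mathcal K^2J$ as $j$ was defined from $J$. By (2.1),
$$
j_t^{(1)}(L)=\int_0^t\frac{ds}s\int j_{t-s}(L-\ell(s)-\zeta)\,\varpi(d\zeta).
$$
In $j^{(2)}$, change variables to $s=s_1+s_2$ and $v=\ell(s_1)+\ell(s_2)-2\ell(s/2)$. Then
$$
j_t^{(2)}(L)=\int_0^t\frac{ds}s\int\varpi^{*2}(d\zeta)\int_0^\infty j_{t-s}\big(L-2\ell(s/2)-\zeta-v\big)\rho(v)\,dv,
$$
where
$$
\rho(v)=\frac{2\alpha}d\big(1-e^{-\alpha v/d}\big)^{-1/2}.
$$
The function $\rho$ decreases, is bounded below, and satisfies $\int_0^h\rho\le C(1+h)$.

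Let $B_t(L,h)$ be the part of $j_t^{(2)}(L+h)$ with $v\le h$. Since $\rho$ decreases,
$$
j_t^{(2)}(L+h)\le j_t^{(2)}(L)+B_t(L,h). \tag{3.9}
$$
Write $\zeta=\zeta_1+\zeta_2$. The argument of $j_{t-s}$ in $B_t(L,h)$ is at most
$$
[L-\ell(s)-\zeta_1]+[h-\ell(s)-\zeta_2].
$$
Use (3.8) and integrate over $\zeta_2$ and $v$ to get
$$
B_t(L,h)\le C(1+h)\int_0^t\big(1+e^{(q_*-a)h}s^{\theta_a}\big)\frac{ds}s\int j_{t-s}(L-\ell(s)-\zeta_1)\,\varpi(d\zeta_1).
$$
By Lemma 3.4(iii), the term containing $s^{\theta_a}$ is $o(j_t(L))$. So (3.7) and (3.9) give a constant $C_0$ with the following property: for each $h>0$ and $t_0>0$, and all large $L$,
$$
j_t(L+h)\le C_0(1+h)j_t(L),\qquad t\in[t_0,T]. \tag{3.10}
$$

(4) Fix $t$. The series $\sum_h1/(1+h)$ diverges. Hence, by (3.10) and the lower bound on $\rho$, for every $N$ there is $L_N$ such that
$$
j_{t'}(L')\le\frac1N\int_0^\infty j_{t'}(L'-v)\rho(v)\,dv\qquad(L'\ge L_N,\ t/2\le t'\le t). \tag{3.11}
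$$
The part of $B_t(L,h)$ with $s\ge t/2$ is $o(j_t(L+h))$ by Lemma 3.4(iii). The rest is at most
$$
C(1+h)\int_0^{t/2}\frac{ds}s\int j_{t-s}(L')\,\varpi^{*2}(d\zeta),\qquad L'=L+h-2\ell(s/2)-\zeta .
$$
By (3.11), the region $L'\ge L_N$ contributes at most $C(1+h)N^{-1}j_t^{(2)}(L+h)$. In the region $L'<L_N$, take $L'$ as the variable in place of $s$. By (3.8), this contribution is bounded as $L\to\infty$, whereas $j_t(L)\to\infty$.

Since $N$ is arbitrary, $B_t(L,h)=o(j_t(L+h))$. Now (3.7), (3.9) and monotonicity give $j_t(L+h)\sim j_t(L)$.

(5) We use two theorems of Karamata.

- If $F$ is nondecreasing on $[0,\infty)$ and $\int(x+v)^{-u}dF(v)$ is regularly varying in $x$ with index in $(-u,0)$, then $F(x)\sim cx^u\int(x+v)^{-u}dF(v)$ [BGT, Theorem 1.7.4].
- If $V\ge0$ and $F(x)=E[V^Q;V\le x]$ is regularly varying with index in $(0,Q)$, then $P(V>x)\sim c'x^{-Q}F(x)$ [Fe, Section VIII.9, Theorem 2].

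The positive constants $c,c'$ depend only on the exponents.

Let $V$ be either $Y_t(0)^a$ or $\overline Y_t^{\,a}$, and let $F(x)=E[V^Q;V\le x]$. Then
$$
xE[\varphi(V/x)]=\int(x+v)^{-(Q-1)}\,dF(v).
$$
By (3.3) and (1)–(4), this is regularly varying with index $1-\kappa/a\in(1-Q,0)$. The two theorems give $P(V>x)\sim cE[\varphi(V/x)]$, with the same $c$ for both choices of $V$. Put $x=r^a$ and use (3.3). ∎

## 4 Tails of the spatial supremum

We now fix $t$ and write $Y=Y_t$. We first show that high values do not cluster, and then that distant high values are almost independent.

**Lemma 4.1.** *Uniformly over nonempty $D\subset\mathbb Z^d$ with $|D|\le r^\chi$,*
$$
P\Big(\max_{x\in D}Y(x)>r\Big)\sim|D|G(r),\qquad r\to\infty .
$$

*Proof.* Let $N$ be the number of $x\in D$ with $Y(x)>r$. The function $\varphi(u+v)-\varphi(u)-\varphi(v)$ is nonnegative, nondecreasing in each variable, and positive at $(1,1)$. Adding the terms $r^{-a}Y(x)^a$ in decreasing order, we obtain
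$$
c(N-1)_+\le\varphi\Big(r^{-a}\sum_{x\in D}Y(x)^a\Big)-\sum_{x\in D}\psi(Y(x)/r).
$$
By Proposition 3.5 and Theorem 3.6, the right side has expectation $o(|D|G(r))$. The assertion follows from $\mathbf 1_{\{N\ge1\}}=N-(N-1)_+$ and $E[N]=|D|G(r)$. ∎

Define $Y^R(x)$ like $Y(x)$, but keep in (2.2) only the chains whose atoms all lie within distance $R$ of $x$. Then $Y^R\le Y$. The variables $Y^R(x)$ indexed by sets at mutual distances greater than $2R$ are independent.

**Lemma 4.2.** *For every $\sigma>0$, with $R=r^\sigma$,*
$$
P\big(Y^R(0)\le r<Y(0)\big)=o(G(r)).
$$

*Proof.* Choose $\delta\in(0,1)$ with $a(b-\delta)>d$. Multiply $p_s(y)$ and $k_s(y)$ by $(1+|y|)^\delta$. Let $\widetilde Y$ be the resulting chain sum, with the modified $k$ in the last step and the modified $p$ in all other steps.

By (2.1), the modified kernels have the same integrability on $(0,T)$ as before. The finiteness argument of Lemma 2.1 therefore gives $E[\widetilde Y^q]<\infty$ for $q\in[a,\kappa)$.

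If a discarded chain has spatial steps $\Delta_l$, including the final step to $0$, then $\prod_l(1+|\Delta_l|)\ge R$. Thus $Y(0)-Y^R(0)\le R^{-\delta}\widetilde Y$, and the probability in question is at most
$$
G(r)-G(r+r^{1-\sigma\delta/2})+P(\widetilde Y>r^{1+\sigma\delta/2}).
$$
The difference is $o(G(r))$ by Theorem 3.6. The last term is $o(r^{-\kappa})=o(G(r))$, by Markov's inequality with $q$ close to $\kappa$. ∎

Fix $\sigma>0$ with $2\sigma d\le\chi$ and $4\sigma(d+1)\le\kappa$. The next proof is the block argument of extreme value theory; see [LLR].

**Proposition 4.3.** *Let $E\subset\mathbb R^d$ be a ball or an annulus, with volume $|E|$. Suppose that $n,r\to\infty$ with $r\le n^{(d+1)/\kappa}$, and put $R=r^\sigma$. Then*
$$
P\Big(\max_{x\in nE\cap\mathbb Z^d}Y^R(x)\le r\Big)\le\exp\big(-(1+o(1))|E|n^dG(r)\big).
$$

*Proof.* Let $l=\lfloor r^{2\sigma}\rfloor$. Then $l^d\le r^\chi$, $l\le n^{1/2}$ and $R=o(l)$. The set $nE$ contains $(1+o(1))|E|n^d/l^d$ lattice cubes, each with $l^d$ points, at mutual distances greater than $2R$. By Lemmas 4.1 and 4.2, the maximum of $Y^R$ over one cube exceeds $r$ with probability $(1+o(1))l^dG(r)$. These events are independent. ∎

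## 5 Limiting behaviors

### 5.1 Growth order in space

Let $M(r)=\max_{x\in\mathbb Z^d,|x|\le r}X(t,x)$ in case (Z), and $M(r)=\sup_{|x|\le r}X(t,x)$ in case (R). In both cases, $M(r)$ lies between the maxima of $Y$ over the lattice points of the balls with radii $r-\sqrt d$ and $r+\sqrt d$.

**Theorem 5.1.** *Assume (A) and either (H) or (L). In each of the cases (Z) and (R), the following hold.*

- (i) *Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing. If $\int_1^\infty r^{d-1}G(f(r))\,dr<\infty$, then $M(r)/f(r)\to0$ almost surely. Otherwise $\limsup_{r\to\infty}M(r)/f(r)=\infty$ almost surely.*
- (ii) *If $v_dr^dG(b_r)\to1$, then $P(M(r)\le yb_r)\to\exp(-y^{-\kappa})$ for all $y>0$.*
- (iii) *With $\Phi$ as in Corollary 3.3, almost surely,*
$$
\log M(r)=\frac d\kappa\log r+\frac{1+o(1)}\kappa\,\Phi(r^{d/\kappa}).
$$

*Proof.* (1) By monotonicity and regular variation, for every $K>0$ the integral in (i) converges if and only if $\sum_n2^{nd}G(Kf(2^n))<\infty$.

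Suppose that it converges. The union bound gives
$$
P\big(M(2^{n+1})>Kf(2^n)\big)\le C2^{nd}G(Kf(2^n)).
$$
By the Borel–Cantelli lemma, $\limsup_{r\to\infty}M(r)/f(r)\le K$ almost surely. Let $K\to0$ along a sequence.

(2) Suppose that the integral diverges, and put $r_n=n\vee Kf(2^{n+1})$. Since $2^{nd}G(n)\to\infty$, we still have $\sum_n2^{nd}G(r_n)=\infty$. Indices with $r_n>2^{n(d+1)/\kappa}$ contribute at most $2^{-n+o(n)}$ each, so we discard them.

For the remaining $n$, let $A_n$ be the event that $Y^{r_n^\sigma}(x)>r_n$ for some lattice point $x$ with $5/4\le2^{-n}|x|\le7/4$. Since $r_n^\sigma\le2^{n/4}$, these events are independent for large $n$. Proposition 4.3 gives
$$
P(A_n)\ge1-\exp(-c2^{nd}G(r_n)),
$$
so $\sum_nP(A_n)=\infty$. Hence $M(2^{n+1})>Kf(2^{n+1})$ infinitely often, almost surely. Letting $K\to\infty$ completes the proof of (i).

(3) By Theorem 3.6, $b_r=r^{d/\kappa+o(1)}$ and $v_dr^dG(yb_r)\to y^{-\kappa}$. Proposition 4.3 yields
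$$
\limsup_{r\to\infty}P(M(r)\le yb_r)\le\exp(-y^{-\kappa}).
$$
The events $\{Y(x)\le yb_r\}$ are decreasing in $\mu$. Decreasing events of a Poisson process are positively correlated, by the Harris–FKG inequality [LP, Theorem 20.4]. Therefore
$$
P(M(r)\le yb_r)\ge(1-G(yb_r))^{(1+o(1))v_dr^d}\longrightarrow\exp(-y^{-\kappa}).
$$
This proves (ii).

(4) For $\varepsilon\in(0,1)$, put $f_\pm(r)=r^{d/\kappa}\exp((1\pm\varepsilon)\Phi(r^{d/\kappa})/\kappa)$. These functions are eventually increasing. By Corollary 3.3,
$$
r^dG(f_\pm(r))=\exp\big((\mp\varepsilon+o(1))\Phi(r^{d/\kappa})\big).
$$
Since $\Phi(r)$ eventually exceeds a positive power of $\log r$, part (i) gives $M(r)\le f_+(r)$ for all large $r$, almost surely.

For the same reason, Proposition 4.3 gives $P(M(2^n)\le f_-(2^n))\le e^{-n}$ for large $n$. So $M(2^n)>f_-(2^n)$ for all large $n$, almost surely. Monotonicity of $M$ extends this bound to all large $r$, up to a bounded factor. Letting $\varepsilon\to0$ proves (iii). ∎

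### 5.2 Examples

(1) *Proof of Theorem 1.1.* The measure (1.3) satisfies (A). If $\beta<q_*$, it satisfies (H) with $A=1$, so $\theta_\beta=\theta$ and $B=\beta c_\beta\Gamma(\theta)$. If $\beta>q_*$, it satisfies (L). Substituting $\Phi$ into Theorem 5.1(iii) gives the two constants. The other assertions follow from Theorems 3.6 and 5.1. ∎

(2) Poisson noise ($\lambda=\delta_1$) and gamma noise ($\lambda(dz)=z^{-1}e^{-z}dz$) satisfy (A) and (L). So does $\lambda(dz)=z^{-1-\beta}e^{-z}dz$ with $0<\beta<1$. The limit in Theorem 1.1(2)(ii) holds for each of them.

(3) Adding a drift $m\,dt\,dx$ to $\Lambda$ multiplies the solution by $e^{mt}$. Theorem 5.1 therefore remains valid for such noises.

## 6 Appendix

### 6.1 A Rosenthal-type inequality

Inequalities of the following type, without control of the leading constant, go back to Rosenthal and Burkholder [Bu]. We need that constant to be close to one.

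**Lemma 6.1.** *Let $Q>1$. Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and $C^1$, with $\varphi(0)=0$ and $\varphi'(ux)\le u^{Q-1}\varphi'(x)$ for $u\ge1$. There are $C,N$, depending only on $Q$, such that for every predictable $\xi\ge0$, every $x_0\ge0$ and every $\varepsilon\in(0,1]$,*
$$
E\Big[\varphi\Big(x_0+\int\xi\,d\mu\Big)\Big]\le(1+\varepsilon)E\int\varphi(\xi)\,d\nu+C\varepsilon^{-N}\Big(\varphi(x_0)+E\Big[\varphi\Big(\int\xi\,d\nu\Big)\Big]\Big).
$$

*Proof.* The assumptions imply $\varphi(ux)\le u^Q\varphi(x)$ for $u\ge1$, and $x\varphi'(x)\le Q\varphi(x)$. Distinguishing the cases $y\le\varepsilon x$ and $y>\varepsilon x$, we get
$$
\varphi(x+y)\le(1+\varepsilon)^Q\varphi(x)+(2/\varepsilon)^Q\varphi(y), \tag{6.1}
$$
$$
\varphi(x+y)-\varphi(y)\le(1+\varepsilon)^Q\varphi(x)+(2/\varepsilon)^{Q-1}x\varphi'(y). \tag{6.2}
$$
Also $x\varphi'(y)\le Q(\varphi(x)+\varphi(y))$. Replacing $x$ by $ux$ with $u\ge1$ gives
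$$
x\varphi'(y)\le Qu^{-1}\varphi(y)+Qu^{Q-1}\varphi(x). \tag{6.3}
$$

By monotone convergence, we may assume that $\xi$ is bounded and supported on a deterministic set of finite $\nu$-measure. All expectations below are then finite. Put $Z=x_0+\int\xi\,d\mu$ and $A=\int\xi\,d\nu$. Add the atoms in order of time, apply (6.2) at each step, and use the compensation formula. Since $\varphi'$ is nondecreasing,
$$
E[\varphi(Z)]\le\varphi(x_0)+(1+\varepsilon)^QE\int\varphi(\xi)\,d\nu+(2/\varepsilon)^{Q-1}E[A\varphi'(Z)].
$$
By (6.3) with $u=Q\varepsilon^{-1}(2/\varepsilon)^{Q-1}$, the last term is at most $\varepsilon E[\varphi(Z)]+C\varepsilon^{-N}E[\varphi(A)]$. Move the first of these terms to the left side, and replace $\varepsilon$ by a small multiple of itself. ∎

### 6.2 Lattice sums of the heat kernel

**Lemma 6.2.** *Let $\varphi$ be as in Section 3.2. In cases (Z) and (R), there is a bounded function $\omega\ge0$ on $(0,T]$ with $\omega(0+)=0$ such that, for all finite $D\subset\mathbb Z^d$ and all $u>0$,*
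$$
\int_{\mathbb R^d}\varphi\Big(u\sum_{x\in D}k_s(y-x)^a\Big)dy\le(1+\omega(s))|D|\int_{\mathbb R^d}\varphi(uk_s(y)^a)\,dy .
$$

*Proof.* Let $\Sigma(y)=\sum_{x\in\mathbb Z^d}k_s(y-x)^a$. By convexity, the left integrand is at most
$$
\frac{\varphi(u\Sigma(y))}{\Sigma(y)}\sum_{x\in D}k_s(y-x)^a .
$$
Since $\Sigma$ is periodic, the integral of this expression equals $|D|\int_I\varphi(u\Sigma(y))\,dy$.

In case (Z), (2.1) and $ab>d$ give $\Sigma(y)\le p_s(y)^a+Cs^{a(b-d)/\alpha}$ on $I$. Convexity and the doubling property of $\varphi$ give
$$
\varphi\big(Cus^{a(b-d)/\alpha}\big)\le Cs^{ab/\alpha}\varphi\big(us^{-ad/\alpha}\big)\le Cs^{(ab-d)/\alpha}\int_{|y|\le s^{1/\alpha}}\varphi(up_s(y)^a)\,dy .
$$
Apply (6.1) with $\varepsilon=1\wedge s^{(ab-d)/(2\alpha Q)}$ to obtain the assertion.

In case (R), $k_s$ equals the constant $g(0)s^{-d/\alpha}$ on $I$. By (2.1), the ratio $\Sigma/k_s^a$ is bounded on $I$, uniformly in $s\le T$. It tends to $1$ at each interior point of $I$ as $s\to0$. Since $\varphi(u\Sigma)\le(\Sigma/k_s^a)^Q\varphi(uk_s^a)$, dominated convergence finishes the proof. ∎
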